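# A short proof of the central limit theorem for cluster sizes and ordinal patterns of extremes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oesting and Schnurr proved joint asymptotic normality of the empirical frequencies of extreme patterns in a regularly varying time series. They assume a mixing and anti-clustering condition (M), a polynomial mixing rate, and polynomial growth of the expected number of exceedances. We give a short, self-contained proof that needs only (M). Three elementary estimates show that the characteristic functions of the partial sums form an approximately geometric sequence. The proof uses no decomposition into big and small blocks and no other central limit theorem.

## 1. The theorem

Let $(X_k)_{k\in\mathbb Z}$ be a strictly stationary, regularly varying real time series with tail process $(Y_k)_{k\in\mathbb Z}$; see [2]. Thus, as $u\to\infty$, the finite-dimensional distributions of $(X_k/u)_k$ given $X_0>u$ converge weakly to those of $(Y_k)_k$, and $\mathbb P(Y_0>y)=y^{-\kappa}$ for $y\ge1$ and some $\kappa>0$. In particular,
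$$
\mathbb P(X_0>yu)/\mathbb P(X_0>u)\to y^{-\kappa}\qquad\text{for every }y>0. \tag{1}
$$
The strong mixing coefficients are
$$
\alpha_h=\sup\big\{|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|:\ A\in\sigma(X_k,k\le0),\ B\in\sigma(X_k,k\ge h)\big\}.
$$

**Condition (M).** The thresholds $u_n\to\infty$ and the integers $r_n\to\infty$ satisfy, with $p_n=\mathbb P(X_0>u_n)$:

- **(M1)** $np_n\to\infty$;
- **(M2)** $r_np_n\to0$;
- **(M3)** $\sum_{h\ge r_n}\alpha_h=o(p_n)$;
- **(M4)** $\eta_K:=\limsup_{n\to\infty}\sum_{h=K}^{r_n}\mathbb P(X_h>u_n\mid X_0>u_n)\to0$ as $K\to\infty$.

This is Condition (M) of [9], which is adapted from [3].

Fix an integer $t\ge0$ and write
$$
\mathbf X_k=(X_{k-1},\dots,X_{k+t}),\qquad \mathbf Y_k=(Y_{k-1},\dots,Y_{k+t}).
$$
Let $\mu$ be the law of $\mathbf Y_0$. Let $A_0,\dots,A_N$ be Borel subsets of $\{(x_{-1},\dots,x_t):x_0>1\}$ with $\mu(\partial A_j)=0$. If the series is nonnegative, boundaries may be taken relative to $[0,\infty)^{t+2}$, with no change in the proof. In the applications of [9], $A_j$ describes a run of exceedances with a given length or ordinal pattern. Put
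$$
\widehat P_n(A)=\frac1n\sum_{k=1}^{n-t}\mathbf 1\{\mathbf X_k\in u_nA\},
$$
$$
T_{n,j}=\sqrt{np_n}\left(\frac{\widehat P_n(A_j)}{p_n}-\mathbb P(\mathbf X_0\in u_nA_j\mid X_0>u_n)\right).
$$

**Theorem.** *Under Condition (M), the vector $T_n=(T_{n,0},\dots,T_{n,N})$ converges in distribution to $\mathcal N(0,\Sigma)$, where*
$$
\Sigma_{jl}=\mu(A_j\cap A_l)+\sum_{h\ge1}\big[\mathbb P(\mathbf Y_0\in A_j,\mathbf Y_h\in A_l)+\mathbb P(\mathbf Y_0\in A_l,\mathbf Y_h\in A_j)\big].
$$
*These series converge. The matrix $\Sigma$ may be singular.*

From now on we drop the index $n$ from $u_n$, $r_n$ and $p_n$.

## 2. Previous results and what is new

**Previous results.** Oesting and Schnurr [9, Theorem 4.4] obtain the same conclusion under (M) and two further hypotheses. The first is $\alpha_h=O(h^{-\delta})$ for some $\delta\ge2$. The second is
$$
n^{\delta/(4+\delta)}p\to\infty\quad\text{if }\delta>2,\qquad
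\frac{n^{1/2}p^{3/2}}{|\log p|}\to\infty\quad\text{if }\delta=2. \tag{2}
$$
Their proof invokes Rio's central limit theorem for strongly mixing triangular arrays [11, Theorem 4.4]. They obtain its two variance hypotheses by adapting [3, Theorem 3.1]. They then verify its quantile-integral hypothesis, separately for $\delta=2$ and $\delta>2$.

Earlier, Davis and Mikosch [3, Theorem 3.2] proved the corresponding theorem for the extremogram by big and small blocks. In our notation, they assume their version of (M), the condition $np\,\alpha_r\to0$, and either $np^3\to\infty$ or
$$
r^3=o(np)\quad\text{and}\quad \sum_{r\le h\le1/p}\alpha_h=o(np^4).
$$
Related theorems for tail array sums and sliding-window statistics are due to Rootzén, Leadbetter and de Haan [12] under strong mixing, and to Kulik, Soulier and Wintenberger [7] and Drees and Neblung [4] under $\beta$-mixing. These also use blocks, with conditions that link the mixing rate to the sample size.

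**What is new.**

1. *The proof is elementary and complete.* Its only outside tools are the portmanteau theorem and Lévy's continuity theorem. It involves no quantile functions, no case distinction and no comparison with independent variables. It never estimates the variance or a higher moment of the full sum.
2. *The theorem is stronger.* The polynomial mixing rate and both conditions in (2) are removed. To our knowledge, it had not been shown that (M) alone suffices.

**Sources of the ideas.** Identifying a limit law from the increment $\varphi_{m+1}-\varphi_m$ of characteristic functions comes from the stable limit theory of Jakubowski [6] and Bartkiewicz, Jakubowski, Mikosch and Wintenberger [1]. In [1] this is done inside one block, and factorization over blocks is a separate hypothesis. Telescoping inside a covariance is familiar from the Lindeberg method for dependent variables; see Rio [10] and Neumann [8]. The division into short, intermediate and long lags is the one in the variance computation of [3]. Our contribution is to apply it directly to the characteristic function of the *uncentred* sum, whose summands vanish unless an exceedance occurs.

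## 3. Two elementary facts

The first fact is the classical covariance inequality (cf. [5]). For complex variables we write $\operatorname{Cov}(U,V)=\mathbb E[UV]-\mathbb EU\,\mathbb EV$.

**Lemma 1.** *If $U$ and $V$ are bounded complex measurable functions of $(X_k)_{k\le j}$ and $(X_k)_{k\ge j+h}$ respectively, then*
$$
|\operatorname{Cov}(U,V)|\le16\,\alpha_h\|U\|_\infty\|V\|_\infty .
$$

*Proof.* If $U$ and $V$ take values in $[0,1]$, then
$$
|\operatorname{Cov}(U,V)|=\left|\int_0^1\!\!\int_0^1\operatorname{Cov}(\mathbf 1\{U>x\},\mathbf 1\{V>y\})\,dx\,dy\right|\le\alpha_h .
$$
In general, rescale and split the real and imaginary parts into positive and negative parts. ∎

The second fact identifies the constants in $\Sigma$. For fixed $j,l$ and $h\ge0$, let
$$
c_n(h)=\mathbb P(\mathbf X_0\in uA_j,\mathbf X_h\in uA_l\mid X_0>u),\qquad
c(h)=\mathbb P(\mathbf Y_0\in A_j,\mathbf Y_h\in A_l).
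$$

**Lemma 2.** *We have $c_n(h)\to c(h)$ for each $h\ge 0$. If $m=m_n\to\infty$ and $m\le r$, then*
$$
\sum_{h=1}^mc_n(h)\to\sum_{h\ge1}c(h)<\infty .
$$

*Proof.* By the portmanteau theorem, the first claim follows once $\mathbb P(\mathbf Y_h\in D)=0$ for $D=\partial A_l$. For $0<\varepsilon<1$, let $D_\varepsilon\subset\{x_0>1-\varepsilon\}$ be the open $\varepsilon$-neighbourhood of $D$. Then
$$
\begin{aligned}
\mathbb P(\mathbf Y_h\in D)
&\le\liminf_n\mathbb P(\mathbf X_h\in uD_\varepsilon\mid X_0>u)\\
&\le\limsup_n p^{-1}\,\mathbb P(\mathbf X_0\in uD_\varepsilon)
\le\mu(\overline{D_\varepsilon})+(1-\varepsilon)^{-\kappa}-1 .
\end{aligned}
$$
The second inequality uses stationarity. The third separates $X_0>u$ from $(1-\varepsilon)u<X_0\le u$ and uses (1). As $\varepsilon\downarrow0$, the right side tends to $\mu(D)=0$.

Next, $0\le c_n(h)\le\mathbb P(X_h>u\mid X_0>u)$. Hence $\limsup_n\sum_{h=K}^mc_n(h)\le\eta_K$ and, by Fatou's lemma, $\sum_{h\ge K}c(h)\le\eta_K$. Since $\eta_K\to0$, the second claim follows from the first. ∎

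## 4. Proof of the theorem

Fix $a\in\mathbb R^{N+1}$ and put $\sigma^2=a^\top\Sigma a$ and $C=\sum_j|a_j|$. We do not yet claim that $\sigma^2\ge0$. Define
$$
\xi_k=\sum_{j=0}^Na_j\mathbf 1\{\mathbf X_k\in uA_j\},\qquad I_k=\mathbf 1\{X_k>u\},\qquad \lambda=(np)^{-1/2}.
$$
Then $|\xi_k|\le CI_k$ and $\lambda^2p=1/n$. By (M1) and (M2), $\lambda\to0$ and $r=o(n)$. For $j\le k$ let
$$
Z_{j,k}=\exp\Big(i\lambda\sum_{j<h\le k}\xi_h\Big),\qquad \varphi_k=\mathbb EZ_{0,k},\qquad g_h=e^{i\lambda\xi_h}-1 .
$$
Since $Z_{h-1,k}-Z_{h,k}=g_hZ_{h,k}$, we have
$$
Z_{j,k}-1=\sum_{j<h\le k}g_hZ_{h,k},\qquad |g_hZ_{h,k}|\le C\lambda I_h. \tag{3}
$$

For large $n$, let $m=\lfloor\min(r-t,\lambda^{-1/3})\rfloor$. Then $m\to\infty$, $m+t\le r$ and $\lambda m^2\to0$. Put
$$
G=g_0Z_{0,m}.
$$
This variable satisfies $|G|\le C\lambda I_0$ and is a function of $(X_j)_{j\le r}$.

### Step 1. A recursion

By stationarity, for $k\ge2r$,
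$$
\varphi_{k+1}-\varphi_k=\mathbb E[Z_{-1,k}-Z_{0,k}]=\mathbb E[g_0Z_{0,k}]=\mathbb E[G\,Z_{m,2r}\,Z_{2r,k}].
$$
We simplify the last expectation in three moves. Each has an error $o(\lambda^2p)=o(1/n)$, uniformly in $k$.

*Drop the middle factor.* Use (3), together with $\mathbb E[I_0I_h]\le p^2+\alpha_h$ for $r<h\le2r$. By (M4), (M2) and (M3),
$$
\big|\mathbb E[G(Z_{m,2r}-1)Z_{2r,k}]\big|
\le C^2\lambda^2\Big(\sum_{m<h\le r}\mathbb E[I_0I_h]+rp^2+\sum_{h>r}\alpha_h\Big)=o(1/n).
$$

*Factor what remains.* The variable $g_hZ_{h,k}$ is a function of $(X_j)_{j\ge h-1}$. By (3), Lemma 1 and (M3),
$$
|\operatorname{Cov}(G,Z_{2r,k})|
\le\sum_{2r<h\le k}|\operatorname{Cov}(G,g_hZ_{h,k})|
\le16C^2\lambda^2\sum_{h>2r}\alpha_{h-1-r}=o(1/n). \tag{4}
$$

*Replace $\mathbb EZ_{2r,k}$ by $\varphi_k$.* By (3) and (M2),
$$
|\mathbb EG|\,|\mathbb EZ_{2r,k}-\varphi_k|
\le C\lambda p\;\mathbb E|1-Z_{0,2r}|
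\le2C^2\lambda^2rp^2=o(1/n).
$$

Adding the three errors gives
$$
\sup_{k\ge2r}\big|\varphi_{k+1}-(1+\mathbb EG)\varphi_k\big|=o(1/n). \tag{5}
$$

### Step 2. The multiplier

Taylor expansion of the two factors of $G$ gives
$$
G=i\lambda\xi_0-\frac{\lambda^2}2\Big(\xi_0^2+2\sum_{h=1}^m\xi_0\xi_h\Big)+O(\lambda^3m^2I_0),
$$
where the implied constant depends only on $C$. The remainder has expectation $O(\lambda m^2/n)=o(1/n)$. By Lemma 2 and bilinearity,
$$
p^{-1}\,\mathbb E\Big[\xi_0^2+2\sum_{h=1}^m\xi_0\xi_h\Big]\to\sigma^2 .
$$
Put $\theta=\lambda\mathbb E\xi_0$. Since $\theta^2\le C^2p/n=o(1/n)$, we obtain
$$
1+\mathbb EG=1+i\theta-\frac{\sigma^2}{2n}+o(1/n)=w+o(1/n),\qquad w:=\exp\Big(i\theta-\frac{\sigma^2}{2n}\Big). \tag{6}
$$

### Step 3. Iteration

We have $|\varphi_k|\le1$, and $|w|^j\le e^{|\sigma^2|/2}$ for $0\le j\le n$. So (5) and (6) give
$$
\varphi_n-w^{n-2r}\varphi_{2r}=\sum_{k=2r}^{n-1}w^{n-1-k}(\varphi_{k+1}-w\varphi_k)\to0 .
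$$
Both $|\varphi_{2r}-1|$ and $2r|\theta|$ are at most $2C\lambda rp\to0$, and $r/n\to0$. Hence $\varphi_{2r}\to1$ and $w^{2r}\to1$. Therefore $\varphi_n-w^n\to0$, that is,
$$
\mathbb E\exp\Big(i\lambda\sum_{k=1}^n(\xi_k-\mathbb E\xi_k)\Big)=e^{-in\theta}\varphi_n\to e^{-\sigma^2/2}.
$$
Finally, $a^\top T_n$ differs from $\lambda\sum_{k=1}^n(\xi_k-\mathbb E\xi_k)$ by at most $Ct\lambda\to0$. Thus
$$
\mathbb Ee^{ia^\top T_n}\to e^{-a^\top\Sigma a/2}\qquad\text{for every }a\in\mathbb R^{N+1}.
$$
The limit has modulus at most $1$, so $\Sigma$ is positive semidefinite. Lévy's continuity theorem completes the proof. ∎

## 5. Consequences and remarks

The estimators of the cluster size and ordinal pattern distributions in [9] are ratios. Their limit theorem [9, Corollary 4.6] also holds under (M) alone. Write $\mu_j=\mu(A_j)$ and $q_{n,j}=\mathbb P(\mathbf X_0\in uA_j)/p$.

**Corollary.** *Assume (M) and $\mu_0>0$. Define the $N\times(N+1)$ matrix $F$ by $(Fx)_j=\mu_0x_j-\mu_jx_0$. Then*
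$$
\sqrt{np}\left(\frac{\widehat P_n(A_j)}{\widehat P_n(A_0)}-\frac{q_{n,j}}{q_{n,0}}\right)_{1\le j\le N}
\ \xrightarrow{d}\ \mathcal N\big(0,\mu_0^{-4}F\Sigma F^\top\big).
$$
*If $\sqrt{np}\,(q_{n,j}/q_{n,0}-\mu_j/\mu_0)\to0$ for all $j$, one may centre at $\mu_j/\mu_0$ instead.*

*Proof.* We have $q_{n,j}\to\mu_j$ and $\widehat P_n(A_j)/p=q_{n,j}+\lambda T_{n,j}$. In particular, $\widehat P_n(A_0)>0$ with probability tending to one. On that event the $j$th coordinate equals
$$
\frac{q_{n,0}T_{n,j}-q_{n,j}T_{n,0}}{q_{n,0}(q_{n,0}+\lambda T_{n,0})}.
$$
Both claims now follow from the Theorem and Slutsky's lemma. ∎

**Why no rate condition appears.** In (4), each of the two variables in a covariance carries a factor $\lambda$. The total mixing error over $n$ steps is therefore at most a constant times
$$
n\lambda^2\sum_{h\ge r}\alpha_h=p^{-1}\sum_{h\ge r}\alpha_h .
$$
The sample size cancels, and what is left tends to zero by (M3). The usual blocking argument instead pays one unweighted mixing coefficient for each block.

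**The range of thresholds.** Suppose that $\alpha_h=O(h^{-\delta})$ with $\delta>2$. Suppose also that, for all large $u$ and all $h\ge1$,
$$
\mathbb P(X_h>u\mid X_0>u)\le b_h+B\,\mathbb P(X_0>u),
$$
where $b_h\ge0$, $\sum_hb_h<\infty$ and $B$ is a constant. Then (M2)–(M4) hold for every sequence $u_n\to\infty$, with $r=\lceil p^{-\beta}\rceil$ and any $\beta\in(1/(\delta-1),1)$. So the Theorem applies whenever the expected number $np$ of exceedances tends to infinity, however slowly. By comparison, (2) with $\delta=3$ requires $np/n^{4/7}\to\infty$.

The remaining requirement $np\to\infty$ is necessary as soon as some $\Sigma_{jj}>0$. Indeed, $T_{n,j}$ takes values in a translate of $(np)^{-1/2}\mathbb Z$, so it cannot have a nondegenerate normal limit along a subsequence on which $np$ is bounded.

## References

1. K. Bartkiewicz, A. Jakubowski, T. Mikosch and O. Wintenberger, Stable limits for sums of dependent infinite variance random variables. *Probab. Theory Related Fields* 150 (2011), 337–372.
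2. B. Basrak and J. Segers, Regularly varying multivariate time series. *Stochastic Process. Appl.* 119 (2009), 1055–1080.
3. R. A. Davis and T. Mikosch, The extremogram: a correlogram for extreme events. *Bernoulli* 15 (2009), 977–1009.
4. H. Drees and S. Neblung, Asymptotics for sliding blocks estimators of rare events. *Bernoulli* 27 (2021); arXiv:2003.01016.
5. I. A. Ibragimov, Some limit theorems for stationary processes. *Theory Probab. Appl.* 7 (1962), 349–382.
6. A. Jakubowski, Minimal conditions in $p$-stable limit theorems II. *Stochastic Process. Appl.* 68 (1997), 1–20.
7. R. Kulik, P. Soulier and O. Wintenberger, The tail empirical process of regularly varying functions of geometrically ergodic Markov chains. *Stochastic Process. Appl.* 129 (2019), 4209–4238.
8. M. H. Neumann, A central limit theorem for triangular arrays of weakly dependent random variables, with applications in statistics. *ESAIM Probab. Stat.* 17 (2013), 120–134.
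9. M. Oesting and A. Schnurr, Ordinal patterns in clusters of subsequent extremes of regularly varying time series. *Extremes* 23 (2020); arXiv:1902.01237. Numbering refers to the arXiv version.
10. E. Rio, About the Lindeberg method for strongly mixing sequences. *ESAIM Probab. Stat.* 1 (1997), 35–61.
11. E. Rio, *Asymptotic Theory of Weakly Dependent Random Processes*. Springer, 2017.
12. H. Rootzén, M. R. Leadbetter and L. de Haan, On the distribution of tail array sums for strongly mixing stationary sequences. *Ann. Appl. Probab.* 8 (1998), 868–885.
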